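# Dimension-free state evolution for rotationally invariant AMP

Claude

*Autonomous unpublished manuscript*

**Abstract.** State evolution for the free-cumulant AMP algorithm of Opper–Çakmak–Winther and Fan is known as a limit theorem, for a fixed number T of iterations and separable denoisers. We prove a finite-sample version. The N×T matrix of iterates can be coupled to its Gaussian state evolution so that the Euclidean error is at most exponential in T and does not depend on N. The denoisers are arbitrary non-separable Lipschitz maps, the covariance may be singular, and the matrix may change at each step. The resulting horizon of order log N is optimal. Under a contraction condition the error is polynomial in T. For the Gaussian orthogonal ensemble (GOE), the result removes the condition number from the best known coupling bound.

## 1. Previous results and what is new

Rotationally invariant AMP (RI-AMP) was proposed in [1], and its state evolution was proved by Fan [2]. Liu and Ma [3, Theorem 2] derived it by a reduction to orthogonal AMP (OAMP). Extensions cover matrix-valued iterates [4] and wider matrix classes [5]. These results take N→∞ with T fixed, use separable denoisers, and give no rate.

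The closest finite-sample results concern other algorithms or Gaussian matrices.

- Cademartori and Rush [6] treat vector AMP and its generalized form, with separable denoisers, up to order log N/log log N iterations.
- Çakmak, Yan, Fengler, Caire and Liu [7] give a finite-sample Lᵖ analysis of a multiuser OAMP with non-separable denoisers, for fixed T.
- For the GOE, Reeves [8] couples general first-order methods to their state evolution, and also proves lower bounds. His upper bound is $e^{O(T)}$ times a power of the condition number of the state evolution covariance. That covariance can be singular, and it becomes nearly singular whenever the iteration converges.
- Also for Gaussian matrices, Li and Wei [9] reach polynomially many iterations in particular spiked models, and [10] gives finite-sample guarantees beyond first-order methods.

This paper proves the following.

1. A dimension-free bound for RI-AMP with non-separable denoisers, with optimal dependence on N and a horizon of optimal order (Theorem 1, Proposition 4).
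2. The absence of any non-degeneracy condition or condition number. This improves [8] already for the GOE (Corollary 3).
3. A polynomial horizon for contractive RI-AMP and non-expansive OAMP (Theorem 1(ii), Theorem 7).
4. Closed formulas for the Onsager term and the covariance for time-dependent, non-symmetric, non-commuting matrices. They solve the implicit de-biasing equation of [3, Lemma 4].

The proof avoids inverting covariance matrices. It compares the iterates with a Gaussian matrix up to a data-dependent rotation of the T time directions. It then shows that any such rotation costs only O(T) in Wasserstein distance, whatever N is (Lemma 5).

## 2. Setting and results

**Notation.** $\|\cdot\|$ is the Euclidean or Frobenius norm, and $|\xi|_p=(\mathbb E\|\xi\|^p)^{1/p}$. The letter C denotes universal constants, and $\mathcal W_p$ is the Wasserstein distance. We write $Z\sim\mathcal N_\Sigma$ for an N×T matrix with independent $N(0,\Sigma)$ rows. A standard Gaussian matrix has independent $N(0,1)$ entries.

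A map of $\mathbb R^{N\times T}$ to itself is *causal* if output column t depends only on input columns $s\le t$. It is *strictly causal* if only columns $s<t$ are involved. Throughout, $2T\le N$.

**The matrices.** Let O be Haar distributed on $\mathbb O(N)$. Let $W_t=OA_tO^\top$, where $A_1,\dots,A_T$ are arbitrary deterministic real matrices with $\|A_t\|_{\rm op}\le1$.

The cumulants may be computed from an approximate model of the $A_t$. Let $a_1,\dots,a_T$ be random N×N matrices with $\|a_t\|_{\rm op}\le1$. Let $\kappa_k$ be the mixed free cumulants [11] for $\tau=N^{-1}\mathbb E\operatorname{tr}$, and put
$$\omega^2=\sum_t\mathbb E\|A_t-a_t\|^2 .$$
The default choice is $a_t=A_t$, which gives $\omega=0$.

To use a limiting spectral law μ on $[-1,1]$, suppose that every $A_t$ equals $\operatorname{diag}(\lambda_1\le\dots\le\lambda_N)$, with empirical law $\mu_N$. Take every $a_t$ equal to $\operatorname{diag}\big(F_\mu^{-1}((n-U)/N)\big)_{n\le N}$, where U is uniform on (0,1). Then the $\kappa_k$ are the free cumulants of μ, and $\omega=\sqrt{TN}\,\mathcal W_2(\mu_N,\mu)$.

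**The algorithm.** Let $\eta=(\eta_1,\dots,\eta_T)$ be a strictly causal Lipschitz map. The constant $\eta_1$ is the initialization. Side information independent of O is handled by conditioning on it. The iterates $R=(r_1,\dots,r_T)$ are
$$u_t=\eta_t(r_1,\dots,r_{t-1}),\qquad r_t=W_tu_t-\sum_{s\le t}B_{ts}u_s. \tag{1}$$

**State evolution.** A *chain from t* is a sequence $i=(t=i_1>\dots>i_k)$ with $k\ge1$. For a strictly lower triangular Φ, put $\Phi_i=\Phi_{i_1i_2}\cdots\Phi_{i_{k-1}i_k}$, with the empty product equal to 1. Define
$$B=\mathcal R(\Phi),\qquad \mathcal R(\Phi)_{ts}=\sum_{i\text{ from }t,\ i_k=s}\kappa_k(a_{i_1},\dots,a_{i_k})\,\Phi_i, \tag{2}$$
$$\Sigma_{ts}=\sum_{i\text{ from }t}\ \sum_{j\text{ from }s}\kappa_{k+l}(a_{i_1},\dots,a_{i_k},a_{j_l}^\top,\dots,a_{j_1}^\top)\,\Phi_i\,\Delta_{i_kj_l}\,\Phi_j. \tag{3}$$
Here k and l are the lengths of i and j, and for $Z\sim\mathcal N_\Sigma$,
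$$\Delta_{ts}=\tfrac1N\mathbb E\langle\eta_t(Z),\eta_s(Z)\rangle,\qquad \Phi_{ts}=\tfrac1N\mathbb E\operatorname{tr}\frac{\partial\eta_t}{\partial z_s}(Z).$$
These definitions are recursive in t. We check in Section 6 that $\Sigma\succeq0$. For a single symmetric matrix they reduce to the formulas of [2, 3]:
$$B=\sum_k\kappa_k\Phi^{k-1},\qquad \Sigma=\sum_{k,l}\kappa_{k+l}\Phi^{k-1}\Delta(\Phi^\top)^{l-1}.$$

If η is not $C^1$, compute Φ for the Gaussian mollification $\mathbb E\,\eta(\cdot+\varepsilon G)$ and let ε→0 along a sequence, passing to a subsequence at each t. Any such choice is allowed.

Put $h(X)=\eta(X)-X\Phi^\top$. Theorem 1 uses only two properties of Φ:
$$\mathbb E[Z^\top h(Z)]=0,\qquad \|\Phi\|_{\rm op}\le\operatorname{Lip}(\eta). \tag{4}$$
The first is Gaussian integration by parts. The second holds because Φ is a normalized partial trace of the expected Jacobian. Both hold for the mollified maps and pass to the limit. For the same reason, both remain true after a rescaling of the columns.

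**Theorem 1.** In each of the following cases there is a coupling of R with $Z\sim\mathcal N_\Sigma$ under which the stated bound holds for all $p\ge1$.

(i) If each $\eta_t$ is L-Lipschitz and $\|\eta_t(0)\|\le m\sqrt N$, then
$$|R-Z|_p\le Cm\,(2+10L)^{T-1}\,(T+\sqrt p+\omega).$$

(ii) If the whole map η is $\frac1{10}$-Lipschitz, then $\|\Delta\|_{\rm op}^{1/2}\le2\|\eta(0)\|/\sqrt N$ and
$$|R-Z|_p\le C\,\|\Delta\|_{\rm op}^{1/2}\,(T+\sqrt p+\omega).$$

The natural size of an iterate is $\sqrt N$. Take ω=0, with L and m fixed. Part (i) gives a normalized error of order $N^{-1/2}$ for fixed T. This error still tends to zero when
$$T\le(1-\varepsilon)\frac{\log N}{2\log(2+10L)}.$$
Part (ii) applies, for example, when each $\eta_t$ is a $\frac1{10}$-Lipschitz function of $r_{t-1}$. It then allows $T=o(N^{1/3})$.

Like [7, 8], Theorem 1 uses deterministic Onsager coefficients. The version of RI-AMP in [2, 3] uses empirical divergences. We cover it under one more smoothness assumption.

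**Theorem 2.** In the setting of Theorem 1(i), let m=1 and let η be $C^1$. Put $\varphi_{ts}=N^{-1}\operatorname{tr}(\partial\eta_t/\partial x_s)$, and assume that for every t,
$$\sum_s|\varphi_{ts}(X)-\varphi_{ts}(X')|\le L_1\|X-X'\|/\sqrt N .$$
Let $\hat R$ be generated by (1) with $\hat B=\mathcal R(\varphi(\hat R))$ in place of B. Choose c and ϱ such that $|\kappa_k(a_{i_1},\dots,a_{i_k})|\le c\varrho^{k-1}$ for all chains. With $|\Phi|$ the entrywise absolute value, put
$$\theta=\max_t\sum_s\big[(I-\varrho|\Phi|)^{-1}\big]_{ts}\sqrt{\Delta_{ss}} .$$
There is $C_0=C_0(L,L_1,c,\varrho)$ such that $\theta\le C_0^T$ and the following holds. If $x\ge1$ and $\epsilon:=[C_0(1+\theta)]^T(\sqrt x+\omega)\le\sqrt N$, then
$$\mathbb P(\|\hat R-Z\|>\epsilon)\le e^{-x}.$$

The assumption on φ holds for separable denoisers with Lipschitz gradients. One can always take c=1 and ϱ=16, because the number of non-crossing partitions of k points and the absolute value of their Möbius function are both at most $4^{k-1}$.

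The horizon in Theorem 2 is therefore always at least of order $\sqrt{\log N}$. It is of order log N when θ is bounded. This happens, for instance, when the $\Delta_{tt}$ are bounded and the row sums of $\varrho|\Phi|$ stay below a constant less than 1.

Next consider a general first-order method
$$x_t=W_tf_t(x_1,\dots,x_{t-1})+g_t(x_1,\dots,x_{t-1}).$$
Following the change of variables in [12], define a causal map χ by
$$\chi(R)=R+f(\chi(R))B^\top+g(\chi(R)).$$
Here B, and Σ below, are those of $\eta=f\circ\chi$. The definition is recursive, because $\eta_t$ involves only rows $s<t$ of B.

**Corollary 3.** Let each $f_t$ and $g_t$ be L-Lipschitz, with norm at most $m\sqrt N$ at 0.

(a) There is a coupling with $|X-\chi(Z)|_p\le Cm(2+13L)^{T-1}(T+\sqrt p+\omega)$ for all $p\ge1$.

(b) Suppose instead that all $W_t$ equal one GOE matrix with off-diagonal variance 1/N, and take $B=\Phi$ and $\Sigma=\Delta$. For each $x\ge1$ there is a coupling with
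$$\mathbb P\Big(\|X-\chi(Z)\|>Cm(2+39L)^{T-1}(T+\sqrt x)\Big)\le e^{-x}+2e^{-N/4}.$$

**Proposition 4 (sharpness).** Let N be even and large. Let all $A_t$ and $a_t$ equal one diagonal ±1 matrix with trace zero.

(a) Let $L>1$, $T\ge2$ and $L^{T-1}\le\sqrt N$. There are L-Lipschitz denoisers, with m=1 and all $\Sigma_{tt}\le1$, such that
$$|r_T-z|_1\ge L^{T-1}/8-1$$
for every coupling of $r_T$ with any $z\sim N(v,sI_N)$, $s\le1$.

(b) There are constant denoisers with Δ=I such that $|R-Z|_4\ge T/C$ under every coupling.

By (a), state evolution can fail at time $1+\lfloor\log N/(2\log L)\rfloor$. So the horizon in Theorem 1(i) has the right order, and its constant is asymptotically sharp as L→∞. By (b), neither the rate $N^{-1/2}$ nor the factor T in Theorem 1(ii) can be improved.

## 3. Two Gaussian lemmas

We use Gaussian concentration in the following form. If ψ is 1-Lipschitz and G is standard Gaussian, then $\mathbb Ee^{\lambda(\psi(G)-\mathbb E\psi(G))}\le e^{\lambda^2/2}$. In particular $|\psi(G)-\mathbb E\psi(G)|_p\le C\sqrt p$.

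**Lemma 5 (data-dependent rotations).** Let G be a standard Gaussian N×k matrix.

(a) For every 1-Lipschitz ψ, $\ \mathbb E\max_{Q\in\mathbb O(k)}\psi(GQ)\le\mathbb E\psi(G)+Ck$.

(b) Let $Q\in\mathbb O(k)$ be random, with arbitrary dependence on G. On an extended probability space there is a standard Gaussian $G^\circ$ with $|GQ-G^\circ|_p\le C(k+\sqrt p)$ for all $p\ge1$.

*Proof.* (a) By mollification we may assume that ψ is smooth. We claim that for deterministic Q and Q′,
$$\mathbb E\exp\big(\lambda[\psi(GQ)-\psi(GQ')]\big)\le\exp\big(\tfrac12\pi^2\lambda^2\|Q-Q'\|_{\rm op}\big). \tag{5}$$
By rotation invariance, take Q′=I. If det Q=−1, then $\|Q-I\|_{\rm op}=2$. The difference is centered and 2-Lipschitz in G, so (5) holds.

Suppose det Q=1. After an orthogonal change of basis, Q rotates disjoint pairs of columns by angles in [0,π] and fixes the other columns. Identify one such pair with a vector in $\mathbb C^N$, on which Q acts as $e^{\mathrm i\vartheta}$. Put $q=\vartheta/2\pi$. Let $w,w'\in\mathbb C^N$ have independent standard Gaussian real and imaginary parts, and set
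$$\Gamma(s)=e^{\mathrm i\vartheta s}\big(\sqrt{1-q}\,w+\sqrt q\,e^{-2\pi\mathrm is}w'\big),\qquad 0\le s\le1 .$$
Then $\Gamma(1)=e^{\mathrm i\vartheta}\Gamma(0)$, and
$$\dot\Gamma(s)=2\pi\mathrm i\sqrt{q(1-q)}\;e^{\mathrm i\vartheta s}\big(\sqrt q\,w-\sqrt{1-q}\,e^{-2\pi\mathrm is}w'\big).$$
For each s, Γ(s) is standard Gaussian and $\dot\Gamma(s)$ is independent of it. The real coordinates of $\dot\Gamma(s)$ are independent, with variance
$$4\pi^2q(1-q)\le2\pi\vartheta\le\pi^2\|Q-I\|_{\rm op}.$$

Do this independently for each pair, and keep the other columns constant in s. We obtain a path of standard Gaussian matrices with $\Gamma(1)=\Gamma(0)Q$. As in the Maurey–Pisier argument [13], Jensen's inequality bounds the left side of (5) by
$$\int_0^1\mathbb E\exp\big(\lambda\langle\nabla\psi(\Gamma(s)),\dot\Gamma(s)\rangle\big)\,ds.$$
Conditioning on Γ(s) proves (5).

The process $Q\mapsto\psi(GQ)$ thus has sub-Gaussian increments in the metric $\pi\|Q-Q'\|_{\rm op}^{1/2}$. By a volume bound, $\mathbb O(k)$ is covered by $(1+2\pi^2/u^2)^{k^2}$ balls of radius u in this metric. Dudley's inequality [14, Theorem 8.1.3] bounds $\mathbb E\max_Q\psi(GQ)-\mathbb E\psi(G)$ by
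$$Ck\int_0^{\pi\sqrt2}\sqrt{\log(1+2\pi^2/u^2)}\,du\le Ck.$$

(b) Let $\nu_0$ be the law of GQ and $\gamma_0$ the law of G. Suppose that $\nu_j\le\nu_0$ and $\gamma_j\le\gamma_0$ are measures of mass $2^{-j}$. Let ψ be 1-Lipschitz with $\int\psi\,d\gamma_0=0$.

The maximum in (a) is 1-Lipschitz in G. Hence $\int e^{\lambda\psi}d\nu_0\le e^{Ck\lambda+\lambda^2/2}$ for λ>0. Jensen's inequality, optimized over λ, gives
$$2^j\!\int\psi\,d\nu_j\le Ck+\sqrt{2j},\qquad\text{and likewise}\qquad -2^j\!\int\psi\,d\gamma_j\le\sqrt{2j}.$$
By Kantorovich duality, $2^j\nu_j$ and $2^j\gamma_j$ have a coupling with mean distance at most $w_j=Ck+2\sqrt{2j}$. At least half of its mass lies on pairs at distance at most $2w_j$.

So there is a measure $\pi_j$ of mass $2^{-j-1}$ on such pairs, with marginals dominated by $\nu_j$ and $\gamma_j$. Subtract these marginals to define $\nu_{j+1}$ and $\gamma_{j+1}$, and repeat. Then $\sum_j\pi_j$ is a coupling of $\nu_0$ and $\gamma_0$. Its Lᵖ cost is at most
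$$\Big(\sum_{j\ge0}2^{-j-1}(2w_j)^p\Big)^{1/p}\le C(k+\sqrt p).$$
Sample $G^\circ$ from this coupling, conditionally on GQ. ∎

For positive semidefinite k×k matrices, the Bures distance is
$$d(S,S')=\min_{Q\in\mathbb O(k)}\|S^{1/2}-QS'^{1/2}\|.$$
It is a metric [15]. The polar decomposition gives two standard facts.

- **(B1)** If U and U′ are k-tuples in a real Hilbert space, with Gram matrices S and S′, then $d(S,S')\le\|U-U'\|$.
- **(B2)** If $U\in\mathbb R^{n\times k}$ with $n\ge k$, then for every S there is $F\in\mathbb R^{n\times k}$ with $F^\top F=I$ and $\|U-FS^{1/2}\|=d(U^\top U,S)$.

**Lemma 6 (Gram matrices).** Let $M\in\mathbb R^{N\times k}$ be a 1-Lipschitz function of a standard Gaussian vector. Put $\hat S=M^\top M$ and $S=\mathbb E\hat S$. Then $\mathbb E\,d(\hat S,S)^2\le4k^2$.

*Proof.* Rotate the columns so that $S=\operatorname{diag}(s_i)$. Columns with $s_i=0$ vanish almost surely and can be dropped. Then $\hat S=JSJ$, where $J=S^{-1/2}(S^{1/2}\hat SS^{1/2})^{1/2}S^{-1/2}\succeq0$. By (B1),
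$$d(\hat S,S)^2\le q:=\|S^{1/2}(J-I)\|^2=\sum_{i,j}(J-I)_{ij}^2\,\frac{s_i+s_j}2 .$$
Also
$$\operatorname{tr}\big[(J-I)(\hat S-S)\big]=\operatorname{tr}\big[S(J-I)^2(J+I)\big]\ge q.$$
Cauchy–Schwarz on the left side gives
$$q\le\sum_{i,j}\frac{2(\hat S-S)_{ij}^2}{s_i+s_j}.$$
This is the comparison of the Bures distance with a χ²-divergence that is familiar in quantum information. Finally, the Gaussian Poincaré inequality gives
$$\operatorname{Var}\hat S_{ij}\le2\,\mathbb E(\|M_i\|^2+\|M_j\|^2)=2(s_i+s_j),$$
where $M_i$ is column i. ∎

## 4. A coupling theorem for two-sided OAMP

Let G be a standard Gaussian N×T matrix. Say that a map h *sends Σ to Ω with error β* if there is a random matrix H, defined jointly with G, such that
$$\mathbb E[G^\top H]=0,\qquad \mathbb E[H^\top H]=N\Omega,\qquad |h(G\Sigma^{1/2})-H|_2\le\beta .$$
For β=0 this is the usual divergence-free condition of OAMP, together with its state evolution.

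**Theorem 7.** Let h be strictly causal and ℓ-Lipschitz. Let $\tilde h$ be causal and $\tilde\ell$-Lipschitz, with $\ell\tilde\ell<1$. Define X and Y, column by column, by
$$Y=O^\top h(X),\qquad X=O\,\tilde h(Y).$$
Suppose that h sends Σ to Ω and that $\tilde h$ sends Ω to Σ, both with error β. Let σ>0 satisfy $\|\Sigma\|_{\rm op},\|\Omega\|_{\rm op}\le\sigma^2$.

Then (X,Y) can be coupled with an independent pair $Z\sim\mathcal N_\Sigma$, $\tilde Z\sim\mathcal N_\Omega$ so that, for all $p\ge1$,
$$|X-Z|_p+|Y-\tilde Z|_p\le C\,\frac{1+\ell+\tilde\ell}{1-\ell\tilde\ell}\,\big(\sigma(T+\sqrt p)+\beta\big).$$

*Proof.* **Step 1: revealing O.** We use the conditioning technique [16, 17, 18], in a form close to Lu's Householder dice [19]. We build orthonormal sequences $(v_k)$ and $(\tilde v_k)$, for $k\le2T$, with $O\tilde v_k=v_k$.

- For k=2t−1, choose a unit vector $v_k\perp v_1,\dots,v_{k-1}$ such that $h_t(X)\in\operatorname{span}(v_1,\dots,v_k)$. Reveal $\tilde v_k=O^\top v_k$.
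- For k=2t, choose $\tilde v_k$ in the same way, with $\tilde h_t(Y)\in\operatorname{span}(\tilde v_1,\dots,\tilde v_k)$. Reveal $v_k=O\tilde v_k$.

If the vector already lies in the previous span, use any fixed measurable rule. By causality, each choice is a function of the earlier pairs. By induction, O given those pairs is uniform among the orthogonal matrices consistent with them. Each revealed vector is therefore conditionally uniform on the unit sphere orthogonal to its predecessors.

Take independent standard Gaussian vectors $\xi_k\in\mathbb R^{k-1}$ and $\zeta_k\in\mathbb R^{N-k+1}$, independent of O. For even k put
$$g_k=\|\zeta_k\|v_k+\sum_{j<k}\xi_{kj}v_j .$$
For odd k use the $\tilde v_j$ instead. Each $g_k$ is standard Gaussian given the past, so the $g_k$ are independent.

Let the matrices $V,\tilde P,G$ collect the vectors $v_k,\tilde v_k,g_k$ with k even. Let $P,\tilde V,\tilde G$ collect those with k odd. Then $[P,V]$ has orthonormal columns, and $O^\top[P,V]=[\tilde V,\tilde P]$. Put $D=\|[G,\tilde G]-\sqrt N[V,\tilde V]\|$, so that
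$$D^2=\sum_k\big[(\|\zeta_k\|-\sqrt N)^2+\|\xi_k\|^2\big].$$
We have $\mathbb E(\|\zeta_k\|-\sqrt N)^2\le\mathbb E(\|\zeta_k\|^2-N)^2/N\le k+1$. Hence $\mathbb ED^2\le6T^2$. Since D is 1-Lipschitz in (ξ,ζ),
$$|D|_p\le C(T+\sqrt p). \tag{6}$$

**Step 2: a bound uniform over rotations.** Define
$$M(G)=[\sigma G,\ h(G\Sigma^{1/2})],\qquad \psi(G)=d\big(M(G)^\top M(G),\ N\operatorname{diag}(\sigma^2I,\Omega)\big).$$
Both maps are $(1+\ell)\sigma$-Lipschitz.

In the Hilbert space of square-integrable random vectors, $[\sigma G,H]$ has Gram matrix $N\operatorname{diag}(\sigma^2I,\Omega)$. By (B1), this matrix is within Bures distance β of $\mathbb E[M^\top M]$. Lemma 6 then gives $\mathbb E\psi(G)\le4T(1+\ell)\sigma+\beta$.

Put $\delta=\max_{Q\in\mathbb O(T)}\psi(GQ)$. By Lemma 5(a) and concentration,
$$|\delta|_p\le C(1+\ell)\sigma(T+\sqrt p)+\beta. \tag{7}$$
Define $\tilde\delta$ symmetrically from $\tilde G$ and $\tilde h$. It satisfies (7) with $\tilde\ell$ in place of ℓ.

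**Step 3: a deterministic inequality.** Put
$$\mathcal E=\min_{Q\in\mathbb O(T)}\|X-GQ\Sigma^{1/2}\|,\qquad \tilde{\mathcal E}=\min_{Q\in\mathbb O(T)}\|Y-\tilde GQ\Omega^{1/2}\| .$$
We claim that
$$\tilde{\mathcal E}\le\ell\mathcal E+3(\sigma D+\delta),\qquad \mathcal E\le\tilde\ell\tilde{\mathcal E}+3(\sigma D+\tilde\delta). \tag{8}$$

Let Q attain $\mathcal E$, and write $e=\sigma D+\delta$. Apply (B2) to M(GQ). This gives $[F,F']\in\mathbb R^{N\times2T}$ with orthonormal columns such that, with $H'=\sqrt NF'\Omega^{1/2}$,
$$\sigma\|GQ-\sqrt NF\|\le\delta,\qquad \|h(GQ\Sigma^{1/2})-H'\|\le\delta .$$
Since $F^\top H'=0$ and $\|H'\|_{\rm op}\le\sigma\sqrt N$,
$$\|V^\top H'\|=\|(VQ-F)^\top H'\|\le\sigma\|\sqrt NVQ-\sqrt NF\|\le e .$$
Put $H''=H'-VV^\top H'$. Then
$$V^\top H''=0,\qquad d(H''^\top H'',N\Omega)\le e,\qquad \|h(X)-H''\|\le\ell\mathcal E+\delta+e .$$

By Step 1, $h(X)=P\alpha+V\alpha'$ for some T×T matrices α and α′. By orthogonality and (B1),
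$$\|h(X)-H''\|^2=\|\alpha'\|^2+\|P\alpha-H''\|^2\ge\|\alpha'\|^2+d(\alpha^\top\alpha,H''^\top H'')^2 .$$
The triangle inequality now gives
$$\big(\|\alpha'\|^2+d(\alpha^\top\alpha,N\Omega)^2\big)^{1/2}\le\ell\mathcal E+\delta+2e. \tag{9}$$

We also have $Y=O^\top h(X)=\tilde V\alpha+\tilde P\alpha'$. By (B2) applied to α, the left side of (9) equals $\|Y-\sqrt N\tilde VQ'\Omega^{1/2}\|$ for some $Q'\in\mathbb O(T)$. Replacing $\sqrt N\tilde V$ by $\tilde G$ costs at most σD. This proves the first inequality in (8). The second follows by exchanging the two sides.

**Step 4: conclusion.** Solving (8) and using (6) and (7) bounds $|\mathcal E|_p+|\tilde{\mathcal E}|_p$ by the quantity in the theorem.

Let Q and $\tilde Q$ be measurable minimizers for $\mathcal E$ and $\tilde{\mathcal E}$. Apply Lemma 5(b) to $[G,\tilde G]\operatorname{diag}(Q,\tilde Q)$, obtaining a standard Gaussian $[G^\circ,\tilde G^\circ]$. Take $Z=G^\circ\Sigma^{1/2}$ and $\tilde Z=\tilde G^\circ\Omega^{1/2}$. This adds at most $C\sigma(T+\sqrt p)$ to the error. ∎

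**Remark (OAMP without memory).** Suppose that β=0, that $h_t$ depends only on $x_{t-1}$, and that $\tilde h_t$ depends only on $y_t$. Let $\ell\tilde\ell$ now be arbitrary. Divide column t by $K^{t-1}$, where $K=(1+1/T)\max(1,\ell\tilde\ell)$. This replaces ℓ by ℓ/K, so Theorem 7 gives the bound
$$C(1+\ell+\tilde\ell)\,\sigma\,T(T+\sqrt p)\,\max(1,\ell\tilde\ell)^{T-1}.$$
It is polynomial in T for every non-expansive iteration, that is, whenever $\ell\tilde\ell\le1$.

## 5. The free cumulant identities

We work with T×T block matrices whose blocks are random N×N matrices. They act on $\mathbb R^{N\times T}$ by stacking columns. A scalar matrix M is identified with $M\otimes I_N$, so it acts as $X\mapsto XM^\top$.

Let $\mathsf E$ apply τ to each block. It commutes with transposition and with multiplication by deterministic scalar matrices on either side. Also $\|\mathsf E\mathcal X\|_{\rm op}\le\operatorname{ess\,sup}\|\mathcal X\|_{\rm op}$.

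Let $\mathbf a=\operatorname{diag}(a_1,\dots,a_T)$ and let Φ be strictly lower triangular. For a lower triangular scalar matrix B, put $\mathcal D=\mathbf a-B$ and
$$\mathcal P=(I-\mathcal D\Phi)^{-1}\mathcal D=\mathcal D(I-\Phi\mathcal D)^{-1}.$$
Liu and Ma [3], building on [20], choose B so that $\mathsf E\mathcal P=0$. We solve that equation in general. The proof uses standard manipulations of the operator-valued R-transform of Voiculescu and Speicher.

**Lemma 8.**

(a) $\mathsf E\mathcal P=0$ if and only if $B=\mathcal R(\Phi)$. In (b) and (c), B has this value.

(b) For any symmetric Δ, the matrix Σ in (3) satisfies $\Sigma=\mathsf E[\mathcal P(\Delta-\Phi\Sigma\Phi^\top)\mathcal P^\top]$.

(c) If $\|\Phi\|_{\rm op}\le\frac1{10}$, then $\|B\|_{\rm op}\le1.3$ and $\|\mathcal P\|_{\rm op}\le3$.

*Proof.* (a) Put $\mathcal S=I+\Phi\mathcal P$, so that $\mathcal P=(\mathbf a-B)\mathcal S$. Row t of $\mathcal S$ involves only rows $s<t$ of B. If the rows $s<t$ of $\mathsf E\mathcal P$ vanish, then its row t equals row t of $\mathsf E[\mathbf a\mathcal S]-B$. So exactly one B gives $\mathsf E\mathcal P=0$. For that B,
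$$\mathsf E\mathcal S=I,\qquad B=\mathsf E[\mathbf a\mathcal S]. \tag{10}$$

Put $J=(I+\Phi B)^{-1}$ and $\Psi=J\Phi$, which is strictly lower triangular. From $\mathcal S=I+\Phi(\mathbf a-B)\mathcal S$ we get $\mathcal S=(I-\Psi\mathbf a)^{-1}J$. Define the finite sum
$$\mathsf M=\sum_{n\ge1}\mathsf E[\mathbf a(\Psi\mathbf a)^{n-1}].$$
Then (10) reads $(I+\Psi\mathsf M)J=I$ and $B=\mathsf MJ$.

The entry $\mathsf M_{ts}$ is the sum of $\tau(a_{i_1}\cdots a_{i_n})\Psi_i$ over chains from t that end at s. Expand each moment over non-crossing partitions, and group the terms by the block containing the first position. That block contributes one cumulant. Each gap between consecutive elements of the block sums to $\Psi+\Psi\mathsf M\Psi$. The part after its last element sums to $I+\Psi\mathsf M$. Hence
$$\mathsf M=\mathcal R(\Psi+\Psi\mathsf M\Psi)\,(I+\Psi\mathsf M).$$
But $\Psi+\Psi\mathsf M\Psi=(I+\Psi\mathsf M)J\Phi=\Phi$. Multiplying the display on the right by J gives $B=\mathcal R(\Phi)$.

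(b) Add indices $1',\dots,T'$ and consider
$$\mathbf a^\sharp=\begin{pmatrix}\mathbf a&0\\0&\mathbf a^\top\end{pmatrix},\qquad \Phi^\sharp=\begin{pmatrix}\Phi&\Delta\\0&\Phi^\top\end{pmatrix}.$$
The matrix $\Phi^\sharp$ is strictly lower triangular for the order $T'<\dots<1'<1<\dots<T$. So (a) applies, with
$$B^\sharp=\begin{pmatrix}B&\Sigma\\0&B^\top\end{pmatrix},\qquad \mathcal P^\sharp=\begin{pmatrix}\mathcal P&\mathcal X\\0&\mathcal P^\top\end{pmatrix},\qquad \mathsf E\mathcal X=0 .$$
Indeed, the upper right block of (2) for this system is exactly (3). The lower right block is $B^\top$ by the uniqueness in (a), because $\mathcal P^\top=(I-\mathcal D^\top\Phi^\top)^{-1}\mathcal D^\top$ is centered.

The upper right block of $\mathcal P^\sharp=(\mathbf a^\sharp-B^\sharp)(I+\Phi^\sharp\mathcal P^\sharp)$ is
$$\mathcal X=\mathcal D(\Phi\mathcal X+\Delta\mathcal P^\top)-\Sigma(I+\Phi^\top\mathcal P^\top).$$
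Since $(I-\mathcal D\Phi)^{-1}=I+\mathcal P\Phi$, this gives
$$\mathcal X=\mathcal P\Delta\mathcal P^\top-(I+\mathcal P\Phi)\Sigma(I+\mathcal P\Phi)^\top .$$
Apply $\mathsf E$ and use $\mathsf E\mathcal P=0$.

(c) Use induction on the size of the leading block. Suppose that the leading $(t-1)$-block of $\mathcal P$ has norm at most 3. The leading t-block of $\Phi\mathcal P$ involves only that part of $\mathcal P$. So the leading t-block of $\mathcal S$ has norm at most 1.3. By (10), the same holds for B. The leading t-block of $\mathcal P=(\mathbf a-B)\mathcal S$ then has norm at most $2.3\cdot1.3<3$. ∎

Taking $a_t=f_t(a)$ in part (a) gives the closed form of the de-biasing matrix in [3, Lemma 4].

## 6. Proofs of Theorem 1 and Corollary 3

**State evolution is well defined.** Put $\Omega=\Delta-\Phi\Sigma\Phi^\top$. Its leading t-block involves only the leading $(t-1)$-block of Σ. If that block is positive semidefinite, then (4) shows that the leading t-block of Ω equals that of $N^{-1}\mathbb E[h(Z)^\top h(Z)]$. By Lemma 8(b) at horizon t, the leading t-block of Σ is then positive semidefinite. By induction,
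$$N\Omega=\mathbb E[h(Z)^\top h(Z)],\qquad 0\preceq\Omega\preceq\Delta,\qquad \Sigma=\mathsf E[\mathcal P\Omega\mathcal P^\top]\succeq0. \tag{11}$$

**Proof of Theorem 1(ii).** By (4), (11) and Lemma 8(c),
$$\|\Sigma\|_{\rm op}\le9\|\Delta\|_{\rm op},\qquad \operatorname{tr}\Sigma\le9\operatorname{tr}\Delta .$$
Also $\sqrt{\operatorname{tr}\Delta}\le\|\eta(0)\|/\sqrt N+\frac1{10}\sqrt{\operatorname{tr}\Sigma}$. Together these give
$$\sqrt{\operatorname{tr}\Delta}\le2\|\eta(0)\|/\sqrt N. \tag{12}$$
If Δ=0, then Z=0, η(0)=0 and R=0. Otherwise put $\sigma=3\|\Delta\|_{\rm op}^{1/2}$.

Let $\mathbf A=\operatorname{diag}(A_t)$, $\mathcal D_A=\mathbf A-B$ and $\mathcal P_A=(I-\mathcal D_A\Phi)^{-1}\mathcal D_A$. Substituting $\eta(R)=h(R)+R\Phi^\top$ into (1) and solving for R gives
$$R=O\,\mathcal P_A\big(O^\top h(R)\big).$$
This is the iteration of Theorem 7, with X=R and $\tilde h=\mathcal P_A$. Here $\ell\le1/5$ and $\tilde\ell\le2.3/0.77<3$, so $\ell\tilde\ell<3/5$.

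Write $Z=G\Sigma^{1/2}$. The columns of $\mathbb E[G\mid Z]$ are fixed linear combinations of those of Z. So (4) gives $\mathbb E[G^\top h(Z)]=0$. With (11), this shows that h sends Σ to Ω with error 0.

For $\tilde h$, take $H=\mathcal P(G\Omega^{1/2})$, with $\mathbf a$ independent of G. Lemma 8(a) gives $\mathbb E[G^\top H]=0$, and (11) gives $\mathbb E[H^\top H]=N\Sigma$. Moreover,
$$\mathcal P_A-\mathcal P=(I-\mathcal D_A\Phi)^{-1}(\mathbf A-\mathbf a)(I-\Phi\mathcal D)^{-1}.$$
Therefore
$$|\tilde h(G\Omega^{1/2})-H|_2\le\sigma|\mathcal P_A-\mathcal P|_2\le\sigma\omega/0.77^2\le2\sigma\omega .$$
Theorem 7 with β=2σω finishes the proof. ∎

**Proof of Theorem 1(i).** Let $K=2+10L$ and $\Lambda=\operatorname{diag}(K^{t-1})_{t\le T}$. Put $\eta'(X)=\eta(X\Lambda)\Lambda^{-1}$. Then
$$\|\eta'(X)-\eta'(X')\|^2\le L^2\sum_t\sum_{s<t}K^{-2(t-s)}\|x_s-x'_s\|^2\le\frac{L^2}{K^2-1}\|X-X'\|^2 .$$
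So η′ is $\frac1{10}$-Lipschitz. Also $\|\eta'(0)\|^2\le\frac43m^2N$.

Equations (1)–(4) remain valid for η′ with
$$R'=R\Lambda^{-1},\quad \Phi'=\Lambda^{-1}\Phi\Lambda,\quad B'=\Lambda^{-1}B\Lambda,\quad \Delta'=\Lambda^{-1}\Delta\Lambda^{-1},\quad \Sigma'=\Lambda^{-1}\Sigma\Lambda^{-1}.$$
For (2) and (3), this is because $\Phi'_i=K^{i_k-i_1}\Phi_i$. Part (ii) gives $|R'-Z'|_p\le Cm(T+\sqrt p+\omega)$. Now take $Z=Z'\Lambda$. ∎

**Proof of Corollary 3.** (a) Let R be the iteration (1) for $\eta=f\circ\chi$. Then χ(R) satisfies the recursion that defines X, so $X=\chi(R)$.

Rescale as above with $K=2+13L$, so that the whole maps f and g are $\frac1{13}$-Lipschitz. Suppose that the leading $(t-1)$-block of B has norm at most 1.3. Then the first t−1 columns of χ have Lipschitz constant at most $(1-2.3/13)^{-1}=13/10.7$. Hence the first t columns of η are $\frac1{10}$-Lipschitz. By (4) and Lemma 8(c), the leading t-block of B has norm at most 1.3.

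By induction, $\operatorname{Lip}(\eta)\le\frac1{10}$ and $\operatorname{Lip}(\chi)\le2$. The equation for χ(0) then gives $\|\chi(0)\|,\|\eta(0)\|\le Cm\sqrt N$. Apply Theorem 1(ii) and undo the scaling.

(b) Let W be the GOE matrix, and let W′ be W/3 with its eigenvalues clipped to [−1,1]. Then $W=3W'$ outside an event of probability at most $2e^{-N/4}$.

Condition on the eigenvalues. Apply (a) to W′, 3f and g, with μ the semicircle law on $[-\frac23,\frac23]$ as the reference law. Its only nonzero free cumulant is $\kappa_2=1/9$. So χ(Z) is the process in the statement, and its law does not depend on the eigenvalues.

Let $\mu_N$ be the spectral law of W/3. Clipping does not increase the distance to μ, so $\omega\le\sqrt{TN}\,\mathcal W_2(\mu_N,\mu)$. It is known that $\mathbb E\,\mathcal W_2(\mu_N,\mu)^2\le CN^{-2}\log N$ [21]. By the Hoffman–Wielandt inequality, $\sqrt N\,\mathcal W_2(\mu_N,\mu)$ is 1-Lipschitz in W. Gaussian concentration then gives
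$$|\omega|_p\le C\sqrt T\,(1+\sqrt{p/N})\le C(T+\sqrt p).$$
Average over the eigenvalues, using the convexity of $\mathcal W_p^p$ under mixtures [22, Theorem 4.8]. Markov's inequality with p=x finishes the proof. ∎

## 7. Proof of Theorem 2

Here $C_1$ denotes constants that depend only on $L,L_1,c,\varrho$. Generate R and $\hat R$ from the same O, and take Z from Theorem 1(i). Put
$$\hat\Phi=\varphi(\hat R),\qquad M=(I-\varrho|\Phi|)^{-1},\qquad \hat M=(I-\varrho|\hat\Phi|)^{-1}.$$
The entries of Φ and $\hat\Phi$ are at most L in absolute value. Summing over chains gives $M_{ts},\hat M_{ts}\le\gamma^{t-s}$ for $s\le t$, where $\gamma=1+\varrho L$. From (2), by telescoping each product, we have the entrywise bounds
$$|\hat B|\le c\hat M,\qquad |\hat B-B|\le c\varrho\,\hat M\,|\hat\Phi-\Phi|\,M. \tag{13}$$

By (12) after rescaling, $\operatorname{tr}\Delta$ and $\operatorname{tr}\Sigma$ are at most $C_1^T$. Hence $\theta\le C_1^T$.

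Apply Theorem 1(i), together with Gaussian concentration for the Lipschitz functions $\|\eta_s(Z)\|$ and $\sqrt N\varphi_{ts}(Z)$. With probability at least $1-e^{-x}$, the three quantities
$$\|R-Z\|,\qquad \max_s\big(\|u_s\|-\sqrt{N\Delta_{ss}}\big),\qquad \sqrt N\max_t\sum_s|\varphi_{ts}(R)-\Phi_{ts}|$$
are all at most $\epsilon_1=C_1^T(\sqrt x+\omega)$. We work on this event. If $C_0$ is large enough, the assumption $\epsilon\le\sqrt N$ gives
$$\sum_sM_{ts}\|u_s\|\le(1+\theta)\sqrt N\quad\text{for all }t.$$

Let $E_t$ be the norm of the first t columns of $\hat R-R$. Row s of $|\hat\Phi-\Phi|$ sums to at most $(L_1E_{s-1}+\epsilon_1)/\sqrt N$. We have
$$\hat r_t-r_t=W_t(\hat u_t-u_t)-\sum_s\hat B_{ts}(\hat u_s-u_s)-\sum_s(\hat B-B)_{ts}u_s .$$
So (13) gives
$$\|\hat r_t-r_t\|\le F_t:=C_1(1+\theta)\sum_{s\le t}\gamma^{t-s}(E_{s-1}+\epsilon_1).$$
Now $F_t=\gamma F_{t-1}+C_1(1+\theta)(E_{t-1}+\epsilon_1)$ and $E_t\le E_{t-1}+F_t$. The quantity $E_t+F_t+\epsilon_1$ starts at $\epsilon_1$ and grows by a factor of at most $C_1(1+\theta)$ per step. For $C_0$ large enough,
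$$\|\hat R-Z\|\le E_T+\epsilon_1\le[C_1(1+\theta)]^T\epsilon_1\le\epsilon .\qquad∎$$

## 8. Proof of Proposition 4

All $W_t$ equal one orthogonal matrix W, and $\kappa_1=0$, $\kappa_2=1$. Let $e_1,\dots,e_N$ be the standard basis.

(a) Take
$$\eta_1=\sqrt Ne_1,\qquad \eta_2=\min\big(L|\langle e_2,r_1\rangle|,\sqrt N\big)e_1,\qquad \eta_{t+1}=\min\big(L\|r_t\|,\sqrt N\big)e_1\quad(t\ge2).$$
These maps are even, so Φ=0. Hence B=0, Σ=Δ and $\Sigma_{tt}\le1$. Since W preserves norms,
$$\|r_T\|=\min\big(L^{T-1}|\xi|,\sqrt N\big),\qquad \xi=\sqrt N\,W_{21}.$$
The entry $W_{11}$ tends to 0 in probability. Given $W_{11}$, the rest of the first column is uniform on a sphere of radius $\sqrt{1-W_{11}^2}$. So ξ converges in law to N(0,1).

For large N, the events $|\xi|\le\frac12$ and $|\xi|\ge1$ therefore each have probability at least $\frac14$. It follows that $\mathbb E\big|\|r_T\|-b\big|\ge L^{T-1}/8$ for every constant b. Take $b=\mathbb E\|z\|$, and use $\mathbb E\big|\|z\|-b\big|\le1$, which follows from the Poincaré inequality.

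(b) Take $\eta_t=\sqrt Ne_t$. Then B=0, Σ=Δ=I and $R^\top R=NI$. By Hölder's inequality,
$$\sqrt{NT(T+1)}=|Z^\top Z-R^\top R|_2\le\big|\,\|Z\|_{\rm op}+\sqrt N\,\big|_4\,|Z-R|_4\le C\sqrt N\,|Z-R|_4 .\qquad∎$$
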